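# The second term of the rate–distortion function of a singular source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riegler, Koliander and Bölcskei proved an explicit lower bound on the rate–distortion function of a source with a subregular reference measure. For distortions that are powers of a metric, we find the best asymptotic constant their bound can give, and a necessary and sufficient condition for it to be the true constant. This gives the rate–distortion function up to $o(1)$ for rectifiable sources in metric spaces. In non-integer dimension in Euclidean space, we improve the optimized bound by a positive constant independent of the source. For self-similar sets, overlaps allowed, we prove an exact expansion with a constant or log-periodic second term.

## 1. Known and new results

Let $(M,d)$ be a complete separable metric space, which is also the reproduction alphabet. Let $X$ have law $P$ on $M$, and fix $m,k>0$. Balls $B(y,t)$ are open. Put

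$$R(D)=\inf\{I(X;Y):\mathbb E\,d(X,Y)^k\le D\},$$

$$\gamma=\Gamma(1+m/k),\qquad F(D)=\frac mk\log\frac{m}{ekD}-\log\gamma .$$

Call $(\mu,c)$ a *reference pair* if $\mu$ is a $\sigma$-finite Borel measure, $P=f\mu$, the entropy $h_\mu(X)=-\mathbb E\log f(X)$ is finite, and for some $\delta_0\in(0,\infty]$

$$\mu(B(y,t))\le ct^m\qquad(y\in M,\ t<\delta_0).$$

### Previous work

The main rate–distortion theorem of Riegler, Koliander and Bölcskei [RKB, Theorem 3.1] gives, for a reference pair with $\mu(M)=1$ or $\delta_0=\infty$,

$$R(D)\ge F(D)+h_\mu(X)-\log c-o(1)\qquad(D\to0).\tag{1}$$

There is no error term if $\delta_0=\infty$. No matching upper bound is proved there, nor for the earlier lower bound for rectifiable sources in [KPRH].

Expansions up to $o(1)$ are known for sources with a Lebesgue density, by Linder and Zamir [LZ] and, under the optimal tail condition, by Koch [Ko]. Charusaie, Amini and Rini [CAR] treat mixtures of densities on affine subspaces under squared error.

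For self-similar sources, Kawabata and Dembo [KD] found the leading term. Taguchi [Ta] reports that the Shannon lower bound is in general not asymptotically tight for them. For the different problem of fixed-size quantization, Aydın [Ay] treats metric measure spaces and rectifiable measures, and Pötzelberger [Pö] treats self-similar measures.

### New results

Define the uncentred upper density of $P$ and its entropy by

$$\theta_\delta(x)=\sup\Big\{\frac{P(B(y,t))}{t^m}:y\in M,\ d(x,y)<t<\delta\Big\},\qquad \theta=\lim_{\delta\downarrow0}\theta_\delta,\qquad H=-\mathbb E\log\theta(X).$$

For a finite measure $\lambda$, write $|\lambda|$ for its mass and

$$K_r\lambda(x)=\frac1{\gamma r^m}\int e^{-(d(x,y)/r)^k}\lambda(dy).$$

Theorems A–C assume that $X$ has a reference pair.

**Theorem A (exact criterion).** We have $H=\sup\,(h_\mu(X)-\log c)\in(-\infty,\infty]$, the supremum being over all reference pairs, and $\liminf_{D\to0}(R(D)-F(D))\ge H$. If $H<\infty$, then

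$$R(D)=F(D)+H+o(1)\tag{2}$$

holds if and only if both of the following hold:

- **(Dens)** $t^{-m}P(B(X,t))\to\theta(X)$ in probability as $t\to0$.
- **(Tail)** $\displaystyle\lim_{a\to\infty}\limsup_{r\to0}\mathbb E\,(-\log K_rP(X)-a)^+=0$.

Condition (Tail) holds whenever the support of $P$ can be covered by $O(r^{-m})$ balls of radius $r$. Lemma 6 gives a more general test.

For integer $m$, let $\omega_m$ be the volume of the Euclidean unit $m$-ball. Normalize Hausdorff measure $\mathcal H^m$ by the gauge $\omega_m(\operatorname{diam}/2)^m$. A set is *$m$-rectifiable* if countably many Lipschitz images of subsets of $\mathbb R^m$ cover $\mathcal H^m$-almost all of it.

**Theorem B (rectifiable sources).** Let $P=f\,\mathcal H^m|_\Sigma$, with $\Sigma\subset M$ Borel and $m$-rectifiable, and let $h=-\mathbb E\log f(X)$ be finite. Then

$$R(D)=F(D)+h-\log\omega_m+o(1)$$

if and only if (Tail) holds. For $k=2$ the expansion reads $R(D)=h-\frac m2\log(2\pi eD/m)+o(1)$.

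The expansion therefore holds for every finite-entropy density on a compact Lipschitz submanifold of a finite-dimensional normed space. This includes the spheres and equal-rank Grassmannians of [RKB]. Koch's tightness theorem is the case where $\Sigma=M$ is a normed space.

**Theorem C (a universal gap).** Suppose that either

1. $M$ is a closed subset of Euclidean $\mathbb R^n$ and $m$ is not an integer, or
2. $M$ is arbitrary and $m<1$.

There is $\varepsilon>0$, depending only on $(m,k,n)$ in the first case and on $(m,k)$ in the second, such that

$$\liminf_{D\to0}\,(R(D)-F(D))\ge H+\varepsilon .$$

If $P(B(y,t))\le ct^m$ for all $y,t$, then $R(D)\ge F(D)-\log c+\varepsilon$ for every $D>0$.

So in these cases (1) improves by the same positive amount for every source and every reference pair.

**Theorem D (self-similar sources).** Let $M$ be Euclidean $\mathbb R^n$. Let $\Sigma=\bigcup_iS_i(\Sigma)$ be the attractor of finitely many contracting similarities with ratios $r_i$. Assume $m=\dim_H\Sigma>0$ and $\mathcal H^m(\Sigma)>0$, and let $\mu$ be normalized $\mathcal H^m|_\Sigma$. There is a continuous function $\Psi$, having every $\log(1/r_i)$ as a period, such that every $P\ll\mu$ with finite $h_\mu(X)$ satisfies

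$$R(D)=F(D)+h_\mu(X)+\Psi\Big(\frac1k\log\frac1D\Big)+o(1).$$

In particular, $\Psi$ is constant if some $\log r_i/\log r_j$ is irrational.

No separation condition is imposed. Positive measure follows from the weak separation assumptions of [RKB, §7]; see [FF, §3]. The function $\Psi$ can be nonconstant (§8).

**Scope.** Unlike (1), these theorems require the distortion to be a power of a metric. For $m>1$ the constant $\varepsilon$ comes from compactness, and $\Psi$ is not obtained in closed form.

### Tools quoted

- **Covering lemma.** A family of balls of bounded radii has a disjoint subfamily such that each ball of the family meets some selected ball $B_i$ and lies in $5B_i$.
- **Kirchheim [Ki].** If $A$ is an $m$-rectifiable Borel subset of a metric space and $\mathcal H^m(A)<\infty$, then $t^{-m}\mathcal H^m(A\cap B(x,t))\to\omega_m$ for $\mathcal H^m$-a.e. $x\in A$.
- **Marstrand [Ma, Theorem 14.10].** If $\sigma$ is a Radon measure on $\mathbb R^n$ and $\lim_{t\to0}t^{-m}\sigma(B(x,t))$ exists in $(0,\infty)$ on a set of positive $\sigma$-measure, then $m$ is an integer.
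- **Farkas; Farkas–Fraser [FF, §§1–2].** If $\Sigma$ is self-similar of Hausdorff dimension $m$, then $\mathcal H^m(A)$ equals the Hausdorff content $\mathcal H^m_\infty(A)$ for every Borel $A\subset\Sigma$.
- **Choquet–Deny [CD].** If $p$ is a probability measure on $\mathbb R$ and $\phi=\phi*p$ is bounded and continuous, then every point of the support of $p$ is a period of $\phi$.

## 2. The constant $H$

The function $\theta_\delta$ is lower semicontinuous. For $0<\delta\le1$ put

$$w_\delta=\max(\theta_\delta,\delta),\qquad \sigma_\delta=w_\delta^{-1}P .$$

On a ball $B$ of radius $t<\delta$ we have $w_\delta\ge P(B)/t^m$. Hence the finite measure $\sigma_\delta$ satisfies

$$\sigma_\delta(B(y,t))\le t^m\qquad(y\in M,\ t<\delta).\tag{3}$$

**Lemma 1.** We have $\log w_\delta\in L^1(P)$, and $-\mathbb E\log w_\delta(X)\uparrow H$ as $\delta\downarrow0$. Moreover $H=\sup(h_\mu(X)-\log c)$.

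*Proof.* Fix a reference pair and $\delta\le\min(1,\delta_0/5)$. Define $\theta_\delta^\lambda$ like $\theta_\delta$, with a finite measure $\lambda$ in place of $P$. The covering lemma gives

$$\mu\{\theta^\lambda_\delta>u\}\le c5^m|\lambda|/u.\tag{4}$$

Thus $P(\theta_\delta>u)\le P(f>\sqrt u)+c5^m/\sqrt u$. Integrating against $du/u$ over $(1,\infty)$ gives $\mathbb E\log^+\theta_\delta(X)<\infty$. Since $\theta_1\le\max(\theta_\delta,\delta^{-m})$, this holds for all $\delta\le1$. The first two assertions follow, the second by monotone convergence.

Let $A\subset\{f\le q\}$ be compact and $U\supset A$ open. On $A$ we have $\theta\le cq+\theta_\delta^\lambda$, where $\lambda=P|_{U\setminus A}$. Apply (4) and shrink $U$ to $A$. This gives $\theta\le cq$ a.e. on $A$. By inner regularity, with $q$ ranging over the rationals, $\theta\le cf$ holds $P$-a.e. So $H\ge h_\mu(X)-\log c$.

Conversely, by (3), $\mu=\sigma_\delta/|\sigma_\delta|$ and $c=1/|\sigma_\delta|$ form a reference pair. For this pair, $h_\mu(X)-\log c=-\mathbb E\log w_\delta(X)$. ∎

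## 3. Entropy at scale $r$

If $R$ is finite somewhere, it is finite at every $D>0$. Indeed, take $Y$ with finite information and distortion, and a compact $C$ with $\mathbb E[d(X,Y)^k;X\notin C]<D/2$. On $\{X\in C\}$, replace $Y$ by a fine finite quantization of $X$. This adds only finitely much information.

For a finite measure $\lambda$ define

$$G_r(\lambda)=\inf_{|\nu|=|\lambda|}-\int\log K_r\nu\,d\lambda,\qquad G_r(0)=0.$$

We use the classical variational formula (see [Cs])

$$\Lambda(r):=\inf_Y\big[I(X;Y)+r^{-k}\mathbb E\,d(X,Y)^k\big]=G_r(P)-\log(\gamma r^m).\tag{5}$$

It follows from $I(X;Y)=\min_\nu\mathbb E\,\mathrm{KL}(P_{Y|X}\|\nu)$ by minimizing first over the channel.

If $R\equiv\infty$, then $G_r(P)=\infty$ for all $r$, so (Tail) fails and the assertions about $R$ in Theorems A–C are trivial. **From now on $R$ is finite on $(0,\infty)$.** Being convex and nonincreasing, it satisfies

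$$R(D)=\sup_{r>0}\,[\Lambda(r)-Dr^{-k}].\tag{6}$$

**Lemma 2.**

(a) For $r=(kD/m)^{1/k}$, we have $R(D)-F(D)\ge G_r(P)$.

(b) Suppose $G_{e^{-t}}(P)=\phi(t)+o(1)$ as $t\to\infty$, with $\phi$ bounded on $\mathbb R$. Then $R(D)=F(D)+\Psi(\frac1k\log\frac1D)+o(1)$, where

$$\Psi(\tau)=\sup_{v\in\mathbb R}\,[\phi(\tau+v)+mv-e^{kv}]-\frac mk\log\frac m{ek}.$$

If $\phi$ is constant, then $\Psi=\phi$.

*Proof.* For (a), substitute into (6). For (b), compare (6) with $\sup_t[\phi(t)+mt-\log\gamma-De^{kt}]$. Both suprema tend to infinity as $D\to0$. Restricted to $t=\log(1/r)\le t_0$, both stay bounded above, since $\Lambda$ is nonincreasing. So only large $t$ matter, and the two differ by $o(1)$. ∎

**A basic lower bound.** Let $\Pi$ be the probability measure $\gamma^{-1}ku^{m+k-1}e^{-u^k}du$ on $(0,\infty)$. As in [RKB], Fubini's theorem gives

$$K_r\sigma(y)=\int\frac{\sigma(B(y,ru))}{(ru)^m}\,\Pi(du).\tag{7}$$

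Suppose $\sigma$ is finite and $\sigma(B(y,t))\le t^m$ for all $y$ and all $t<\delta$. The range $u\ge\delta/r$ contributes to (7) at most

$$e_r:=|\sigma|\,\delta^{-m}\,\Pi([\delta/r,\infty)),$$

which tends to $0$ with $r$. Set $e_r=0$ if $\delta=\infty$. Thus $K_r\sigma\le1+e_r$.

Let $\lambda=w\sigma$ with $\log w\in L^1(\lambda)$, and let $|\nu|=|\lambda|$. Symmetry of the kernel and $\log z\le z-1$ give

$$\int\frac{K_r\nu}{w}\,d\lambda\le(1+e_r)|\lambda|,\qquad G_r(\lambda)\ge-\int\log w\,d\lambda-|\lambda|e_r.\tag{8}$$

Taking $P=w_\delta\sigma_\delta$ shows that $\liminf_{r\to0}G_r(P)\ge H$. With Lemmas 1 and 2, this proves the first part of Theorem A. It also shows that, for finite $H$,

$$(2)\iff G_r(P)\to H.\tag{9}$$

**Lemma 3.** Let $\lambda,\lambda'$ have masses $p,p'$, and let $a>0$.

(a) $G_r(a\lambda)=aG_r(\lambda)-pa\log a$.

(b) We have
$$G_r(\lambda)+G_r(\lambda')+p\log\tfrac p{p+p'}+p'\log\tfrac{p'}{p+p'}\le G_r(\lambda+\lambda')\le G_r(\lambda)+G_r(\lambda').$$

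(c) For a finite Borel partition $(A_j)$ of $M$, we have $G_r(P)=\sum_jG_r(P|_{A_j})+o(1)$ as $r\to0$.

*Proof.* For (a), rescale $\nu$. For the upper bound in (b), add competitors. For the lower bound, rescale a competitor for $\lambda+\lambda'$ to masses $p$ and $p'$.

In (c), only "$\ge$" remains. Choose $Y_r$ within $r$ of the infimum in (5). For every $D>0$,

$$\mathbb E\,d(X,Y_r)^k\le D+r^k(R(D)+r).$$

So $d(X,Y_r)\to0$ in probability.

Let $J$ be the index with $X\in A_J$, and put $p_j=P(A_j)$. Compact subsets of the $A_j$ carry nearly all the mass and are a positive distance apart. Hence $J$ can be guessed from $Y_r$ with error probability tending to $0$. By Fano's inequality,

$$I(X;Y_r)=I(J;Y_r)+I(X;Y_r|J)=-\sum_j p_j\log p_j-o(1)+\sum_j p_jI(X;Y_r|J=j).$$

Apply (5) to each conditional law, and then use (a). ∎

**Reduction to level sets.** Fix $\delta\le1$. For $j\in\mathbb Z$ put

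$$c_j=e^{j\delta},\qquad A_j=\{c_{j-1}<w_\delta\le c_j\},\qquad p_j=P(A_j).$$

When $p_j>0$, let $Q_j=P|_{A_j}/p_j$. By (3), $Q_j(B(y,t))\le(c_j/p_j)t^m$ for $t<\delta$. By (8),

$$\Delta_j(r):=G_r(Q_j)+\log(c_j/p_j)\ge-o(1).$$

By Lemma 3(a), $G_r(P|_{A_j})=p_j(\Delta_j(r)-\log c_j)$.

Take a finite set $\mathcal J$ of these indices. Apply Lemma 3(c), using (8) on the complement of $\bigcup_{j\in\mathcal J}A_j$. This gives

$$G_r(P)\ge H_\delta+\sum_{j\in\mathcal J}p_j\Delta_j(r)-o(1),\tag{10}$$

where $H_\delta:=-\mathbb E\log w_\delta(X)-\delta$ increases to $H$ as $\delta\downarrow0$.

## 4. Near equality forces nearly full balls

The next lemma is the main step. Near equality in (8) at one scale forces the ball bound to be nearly attained, at most points, over a long range of larger scales. Write $\psi(z)=z-1-\log z\ge0$.

**Lemma 4.** For each $\eta\in(0,1)$ there are $\varepsilon>0$ and $L\ge1$, depending only on $(m,k,\eta)$, with the following property.

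Let $Q$ be a probability measure with $Q(B(y,t))\le ct^m$ for all $y$ and all $t<\delta\le\infty$. Define $e_r$ using $\sigma=Q/c$. Suppose

$$e_r\le\varepsilon,\qquad Lr/\eta<\delta,\qquad G_r(Q)+\log c<\varepsilon .$$

Then there is a Borel set $Z$ with $Q(Z)\le\eta$ such that

$$Q(B(x,t))\ge(1-\eta)ct^m\qquad(x\notin Z,\ Lr\le t\le Lr/\eta).$$

*Proof.* Choose $a>0$ with $\Pi((a,\infty))\le\eta/4$. Choose $L\ge a+2$ with $(1-(a+1)/L)^m\ge1-\eta/2$. Finally choose $\varepsilon$ with

$$\sqrt\varepsilon\le\frac\eta{34},\qquad 2\sqrt\varepsilon<\frac\eta2\min_{1\le u\le L/\eta}\Pi([u,u+1]).$$

Take a probability measure $\nu$ such that $g=K_r\nu/c$ satisfies $\int\log g\,dQ>-\varepsilon$. Put $v=K_rQ/c$, so that $v\le1+\varepsilon$. Then

$$1-\varepsilon\le\int g\,dQ=\int v\,d\nu\le1+\varepsilon,\qquad\int\psi(g)\,dQ\le2\varepsilon .$$

Let $S=\{v\ge1-\sqrt\varepsilon\}$. Markov's inequality, applied to $\psi(g)$ and to $1+\varepsilon-v$, gives

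$$Q(g<1/2)\le11\varepsilon,\qquad\nu(S^c)\le2\sqrt\varepsilon .$$

Let $Z=\{x:\operatorname{dist}(x,S)\ge ar\}$. For $y\in S$, (7) gives $K_r(Q|_Z)(y)/c\le\Pi((a,\infty))+\varepsilon$. For $y\notin S$, the same quantity is at most $v(y)<1$. Integrating in $\nu$ gives $\int_Zg\,dQ\le2\sqrt\varepsilon+\eta/4+\varepsilon$. Hence

$$Q(Z)\le11\varepsilon+2\int_Zg\,dQ\le17\sqrt\varepsilon+\eta/2\le\eta .$$

Given $x\notin Z$, pick $y\in S$ with $d(x,y)<ar$. Put $q(u)=Q(B(y,ru))/(c(ru)^m)$. Then $q\le1$ on $(0,\delta/r)$, and by (7),

$$\int_0^{\delta/r}(1-q)\,d\Pi\le1-v(y)+e_r\le2\sqrt\varepsilon .$$

So for each $b\in[L,L/\eta]$, some $u\in[b-a-1,b-a]$ has $q(u)\ge1-\eta/2$. Therefore

$$Q(B(x,br))\ge Q(B(y,ur))\ge(1-\eta/2)^2c(br)^m\ge(1-\eta)c(br)^m.\qquad∎$$

## 5. Proof of Theorem A

Call a family $(\nu_r)$ of probability measures *tame* if

$$\lim_{a\to\infty}\limsup_{r\to0}\mathbb E\,(-\log K_r\nu_r(X)-a)^+=0.$$

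**Lemma 5.** (Tail) holds if and only if some family is tame.

*Proof.* For "only if", take $\nu_r=P$.

For the converse, write $\kappa_s(x,y)=e^{-(d(x,y)/s)^k}$ and $\kappa_sP(x)=\int\kappa_s(x,z)P(dz)$. Since $d(x,z)\le2\max(d(x,y),d(y,z))$, we have $\kappa_{2s}P(x)\ge\kappa_s(x,y)\,\kappa_sP(y)$. Take $s=2^{1/k}r$, so that $\kappa_r=\kappa_s^2$. For every $y$,

$$\int\frac{\kappa_r(x,y)}{\kappa_{2s}P(x)}P(dx)\le\int\frac{\kappa_s(x,y)}{\kappa_sP(y)}P(dx)=1 .$$

Put $\beta=2^{1+1/k}$ and $\xi=K_r\nu_r(X)/K_{\beta r}P(X)$. Integrating in $\nu_r$ gives $\mathbb E\xi\le\beta^m$. Now (Tail) follows from

$$(-\log K_{\beta r}P(X)-2a)^+\le(-\log K_r\nu_r(X)-a)^++e^{-a}\xi.\qquad∎$$

**Lemma 6.** Let countably many disjoint Borel sets $U_j$ have masses $q_j>0$ summing to $1$. Suppose $U_j$ can be covered by at most $C_jr^{-m}$ balls of radius $r$, for all $r\le1$. If $\sum_j q_j\log(C_j/q_j)<\infty$, then (Tail) holds.

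*Proof.* Let $\nu_r$ spread mass $q_j$ evenly over the centres covering $U_j$. Then $K_r\nu_r\ge q_j/(e\gamma C_j)$ on $U_j$, so the family is tame. ∎

For unit cubes in $\mathbb R^m$, this is Koch's condition that $\lfloor X\rfloor$ have finite entropy.

We now assume $H<\infty$ and prove the equivalence in Theorem A, using (9).

**Sufficiency.** Both $\theta(x)$ and $t^{-m}P(B(x,t))$, for every $t>0$, are at most $w_1(x)$. By (7), (Dens) and bounded convergence,

$$\mathbb E\,\frac{|K_rP(X)-\theta(X)|}{w_1(X)}\to0 .$$

So $V_r=-\log K_rP(X)$ tends in probability to the integrable variable $-\log\theta(X)$. Also,

$$G_r(P)\le\mathbb EV_r\le\mathbb E\max(-a,\min(V_r,a))+\mathbb E(V_r-a)^+ .$$

Let $r\to0$ and then $a\to\infty$. By (Tail), $\limsup G_r(P)\le H$.

**Necessity of (Tail).** Choose $\nu_r$ with $-\mathbb E\log K_r\nu_r(X)\to H$, and put $g=K_r\nu_r/w_\delta$. By (8), $\limsup_{r\to0}\mathbb E\psi(g(X))\le H-H_\delta$. Moreover,

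$$-\log K_r\nu_r\le\log(1/\delta)+1+\psi(g).$$

So for $a\ge1+\log(1/\delta)$, the upper limit in the definition of tameness is at most $H-H_\delta$. Let $\delta\to0$ and apply Lemma 5.

**Necessity of (Dens).** Fix $\eta$, and take $\varepsilon,L$ from Lemma 4. In (10), choose $\delta$ with $H-H_\delta<\eta\varepsilon$, and then $\mathcal J$ with $\sum_{\mathcal J}p_j\ge1-\eta$.

Since $G_r(P)\to H$ and $\Delta_j(r)\ge-o(1)$, the indices $j\in\mathcal J$ with $\Delta_j(r)\ge\varepsilon$ have total mass at most $\eta$ for small $r$. Apply Lemma 4 to the remaining $Q_j$. As $c_j\ge\theta$ on $A_j$, we obtain

$$P(B(X,Lr))\ge(1-\eta)\,\theta(X)(Lr)^m$$

with probability at least $1-3\eta$, for all small $r$. On the other hand, $\limsup_{t\to0}t^{-m}P(B(x,t))\le\theta(x)$ for every $x$. Since $\eta$ is arbitrary, (Dens) follows. ∎

## 6. Proof of Theorem B

The set $\{x\in\Sigma:f(x)>q\}$ has finite $\mathcal H^m$-measure for each rational $q>0$. Kirchheim's theorem, applied to these sets, gives

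$$\liminf_{t\to0}t^{-m}P(B(x,t))\ge\omega_mf(x)\qquad P\text{-a.e.}$$

We next show that $\theta\le\omega_mf$ a.e., by the standard upper density argument. Let $0<q<q'$. Take a compact set $A\subset\Sigma\cap\{f<q,\ \theta>q'\omega_m\}$, an open set $U\supset A$, and $\delta>0$.

Each point of $A$ lies in arbitrarily small closed balls $B\subset U$, of radius $t<\delta$, with $P(B)>q'\omega_mt^m$. Select disjoint balls $B_i$ by the covering lemma. Their radii satisfy $\sum_i\omega_mt_i^m\le P(U)/q'$.

A point of $A$ outside the closed set $\bigcup_{i\le N}B_i$ lies in a ball of the family that misses this set. Hence, for every $N$,

$$A\subset\bigcup_{i\le N}B_i\cup\bigcup_{i>N}5B_i .$$

Letting $N\to\infty$, $\delta\to0$ and $U\downarrow A$ gives $q'\mathcal H^m(A)\le P(A)\le q\,\mathcal H^m(A)$. So $P(A)=0$.

Thus $t^{-m}P(B(x,t))\to\theta(x)=\omega_mf(x)$ for $P$-a.e. $x$. So (Dens) holds and $H=h-\log\omega_m$. Apply Theorem A. ∎

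**Mixed dimensions.** Let $P=\sum_ip_iP_i$ be a finite mixture of mutually singular laws. Suppose $P_i$ has a reference pair in dimension $m_i$ and satisfies (2) with constant $H_i$. Put $\bar m=\sum_ip_im_i$. Then (5), (9), Lemma 3(c) and Lemma 2(b) give

$$R(D)=\frac{\bar m}k\log\frac{\bar m}{ekD}+\sum_ip_i\Big(H_i-\log\big(p_i\Gamma(1+m_i/k)\big)\Big)+o(1).$$

This is the analogue of the expansion in [CAR] for curved strata and every $k>0$.

## 7. Proof of Theorem C

**Lemma 7.** In either case of Theorem C there is $\eta\in(0,1/2)$, depending only on $(m,n)$ or on $m$ respectively, for which no probability measure $Q$ and numbers $c,\ell>0$ satisfy both of the following:

- $Q(B(y,t))\le ct^m$ for all $y\in M$ and all $t\le\ell/\eta$.
- $Q(B(x,t))\ge(1-\eta)ct^m$ for all $t\in[\ell,\ell/\eta]$ and all $x\in M\setminus Z$, where $Z$ is Borel and $Q(Z)\le\eta$.

*Proof.* Suppose such data exist. Rescale lengths and mass to obtain a finite measure $\sigma$ with $c=1$, $\ell=\sqrt\eta$ and $\sigma(Z)\le\eta|\sigma|$. Call the points of $M\setminus Z$ *good*. Put $T=\eta^{-1/(2m+2)}\le\eta^{-1/2}$. Then

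$$\int\sigma(Z\cap B(x,T))\,\sigma(dx)=\int_Z\sigma(B(z,T))\,\sigma(dz)\le T^m\eta|\sigma|\le\sqrt\eta\,|\sigma| .$$

So some good point $x_0$ satisfies

$$\sigma(Z\cap B(x_0,T))\le2\sqrt\eta.\tag{11}$$

*Case 1.* Suppose such data exist along a sequence $\eta_j\to0$. Translate each $x_0$ to the origin. The measures $\sigma_j$ are locally uniformly bounded, and $\sigma_j(B(0,1))\to1$. So a subsequence converges vaguely to a nonzero Radon measure $\sigma_\infty$.

By (11), each $x\in\operatorname{supp}\sigma_\infty$ is a limit of good points $x_j$. These satisfy $\sigma_j(B(x_j,t))\to t^m$ for every $t>0$. Comparing slightly larger and smaller balls gives $\sigma_\infty(B(x,t))=t^m$. By Marstrand's theorem $m$ is an integer, a contradiction.

*Case 2.* We use the classical annulus argument. Fix $u\in(0,1/2)$ with $u^m>4u$, and take $\eta$ small in terms of $m$ and $u$.

The annulus $B(x_0,2)\setminus B(x_0,1)$ has mass at least $(1-\eta)2^m-1>2\sqrt\eta$. By (11) it contains a good point $x_1$. Put $s=d(x_0,x_1)\in[1,2)$. The balls $B(x_1,u)$ and $B(x_0,s-u)$ are disjoint subsets of $B(x_0,s+u)$, so

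$$(1-\eta)\big(u^m+(s-u)^m\big)\le(s+u)^m\le(s-u)^m+4u .$$

Hence $u^m\le4u+3\eta$, which is false for small $\eta$. ∎

Take this $\eta$, and let $\varepsilon,L$ be given by Lemma 4. Let $Q$ be any probability measure with $Q(B(y,t))\le ct^m$ for $t<\delta$. Lemmas 4 and 7, with $\ell=Lr$, show that

$$G_r(Q)+\log c\ge\varepsilon$$

for all small $r$, and for all $r$ if $\delta=\infty$. With Lemma 2(a), the case $\delta=\infty$ proves the last assertion of Theorem C.

In (10) we now have $\Delta_j(r)\ge\varepsilon$ for all $j\in\mathcal J$ and small $r$. Let $r\to0$, then exhaust the indices, then let $\delta\to0$. This gives $\liminf G_r(P)\ge H+\varepsilon$, and Lemma 2(a) finishes the proof. ∎

The threshold in case 2 is sharp. For any $m\ge1$, give $\mathbb R$ the metric $|x-y|^{1/m}$. The uniform law on $[0,1]$ satisfies (Dens) and (Tail), so it has no gap.

## 8. Proof of Theorem D

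Renewal equations are a familiar tool for self-similar measures, for example in [Pö]. Here Lemma 3 supplies an asymptotic renewal equation. To allow overlaps, we prove a uniform version of the exhaustion by disjoint cylinders used in [FF].

Rescale so that $\operatorname{diam}\Sigma=1$, and put $r_*=\min_ir_i$. For a word $w$, let $S_w$ be the composed similarity, with ratio $r_w=e^{-\ell_w}$, and let $\Sigma_w=S_w(\Sigma)$. Put $g(t)=G_{e^{-t}}(\mu)$. Since $\mu|_{\Sigma_w}=r_w^m(S_w)_*\mu$, a change of variables gives

$$G_{e^{-t}}(\mu|_{\Sigma_w})=r_w^m\,g(t-\ell_w).\tag{12}$$

Equality of measure and content gives a constant $c$ with $\mu(B(y,s))\le cs^m$ for all $y,s$. For $x\in\Sigma$ and $0<s\le1$ there is a word $w$ with

$$x\in\Sigma_w\subset B(x,s),\qquad r_*s\le r_w<s.\tag{13}$$

Thus $K_r\mu\ge b:=r_*^m/(e\gamma)$ on $\Sigma$ for $r\le1$.

Let $f\ge0$ satisfy $\int f\log(e+f)\,d\mu<\infty$, and put $p=\int f\,d\mu$. Using (8) and the competitor $p\mu$, we get

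$$-\int f\log(cf)\,d\mu\le G_r(f\mu)\le-p\log(bp)\qquad(r\le1).\tag{14}$$

In particular $|G_r(\mu|_A)|\le\chi(\mu(A))$, where $\chi(p)=p\log(C/p)$ and $C=\max(e,c,1/b)$. The function $\chi$ increases on $[0,1]$ and tends to $0$ at $0$.

So $g$ is bounded on $[0,\infty)$. By (5), $g(t)+mt$ is a concave nondecreasing function of $e^{kt}$. Hence, for $t\ge1$ and $h>0$,

$$0\le g(t+h)-g(t)+mh\le\frac{e^{kh}-1}{1-e^{-k}}\,\big(g(t)-g(t-1)+m\big).$$

Thus $g$ is Lipschitz on $[1,\infty)$.

Call a family of words a *packing* if its cylinders $\Sigma_w$ are disjoint. Its *mass* is $\sum r_w^m$.

**Lemma 8.** For each $\eta\in(0,1)$ there is $T$ with the following property. For every $u\ge0$, any finite (possibly empty) packing with all $\ell_w\le u$ extends to a finite packing of mass at least $1-\eta$, by adding only words with $\ell_w\in[u,u+T]$.

*Proof.* The set $\Sigma$ is compact, and content can be computed with open covers. So for some $\rho\in(0,1)$, the open $\rho$-neighbourhood of $\Sigma$ has content at most $(1+\eta/2)\mathcal H^m(\Sigma)$. By scaling and equality of measure and content, the $\rho r_w$-neighbourhood of $\Sigma_w$ has $\mu$-measure at most $(1+\eta/2)r_w^m$.

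Suppose the current packing has mass less than $1-\eta$, and all $\ell_w\le v$, where $v\ge u$. Put $s=\rho e^{-v}$. The points of $\Sigma$ at distance at least $s$ from all its cylinders have measure at least $\eta/2$. A maximal $2s$-separated set of such points therefore has at least $\eta/(2c(2s)^m)$ elements.

Add a cylinder (13) for each of these points. The result is a packing, and its mass has increased by at least $\eta r_*^m/(2^{m+1}c)$. The new words satisfy $v<\ell_w\le v+\log(1/(\rho r_*))$. Starting from $v=u$, the process stops after a number of steps bounded independently of $u$. ∎

Let $\mathbb G$ be the closed subgroup of $\mathbb R$ generated by the numbers $\log(1/r_i)$.

**Step 1: limits are invariant.** By Arzelà–Ascoli, every sequence $t_j\to\infty$ has a subsequence along which $g(t_j+\cdot)$ converges locally uniformly to a bounded Lipschitz function $\phi$.

Fix a letter $i$. Repeated use of Lemma 8 gives a countable packing $W$ of mass $1$ containing the word $i$. For a finite $W'\subset W$ of mass at least $1-\eta$, Lemma 3(c) and (12) give

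$$\Big|g(t)-\sum_{w\in W'}r_w^m\,g(t-\ell_w)\Big|\le\chi(\eta)+o(1)\qquad(t\to\infty).$$

Hence $\phi(t)=\sum_{w\in W}r_w^m\phi(t-\ell_w)$. By Choquet–Deny, $\ell_i$ is a period of $\phi$. Since $i$ is arbitrary, $\phi$ is $\mathbb G$-invariant.

**Step 2: convergence.** Let $\phi$ be such a limit with $t_j\in\mathbb G$. Given $\eta$, take $T$ from Lemma 8. Fix $j$ with $t_j\ge0$ and $|g(t_j+\cdot)-\phi|\le\eta$ on $[0,T]$.

For $t\ge t_j+T$, apply Lemma 8 to the empty packing with $u=t-t_j-T$. Every resulting word has $t-\ell_w-t_j\in[0,T]$. By invariance of $\phi$, it follows that $g(t-\ell_w)\le\phi(t)+\eta$. The upper bound in Lemma 3(b), which has no error term, now gives

$$g(t)\le\phi(t)+\eta(1+\|\phi\|_\infty)+\chi(\eta).$$

Thus $\limsup_{t\to\infty}(g-\phi)\le0$. Any other limit $\phi'$ along $\mathbb G$ therefore satisfies $\phi'\le\phi$, and by symmetry $\phi'=\phi$. Since $\mathbb G$ has bounded gaps, $g(t)=\phi(t)+o(1)$.

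**Step 3: general densities.** We claim that every $f$ as in (14) satisfies

$$G_{e^{-t}}(f\mu)=\phi(t)\int f\,d\mu-\int f\log f\,d\mu+o(1).\tag{15}$$

For nonnegative step functions on a finite packing, this follows from Lemma 3(a), Lemma 3(c), (12) and Step 2.

Suppose $\int|f_j-f|\log(e+|f_j-f|)\,d\mu\to0$. Compare both $f_j$ and $f$ with $\min(f_j,f)$ by Lemma 3(b), and apply (14) to the differences. This shows that $G_r(f_j\mu)\to G_r(f\mu)$ uniformly in $r\le1$. So (15) passes to limits under bounded convergence in measure, and under truncation $\min(f,j)\uparrow f$.

By Lemma 8 with large $u$, step functions on packings approximate continuous functions boundedly in measure. Continuous functions approximate bounded Borel functions in the same sense. Truncation then proves (15).

For $P=f\mu$ we obtain $G_{e^{-t}}(P)=h_\mu(X)+\phi(t)+o(1)$. Lemma 2(b) gives the expansion. The function $\Psi$ defined there is Lipschitz and $\mathbb G$-invariant because $\phi$ is. ∎

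**The periodic term can be nonconstant.** Take the maps $x\mapsto\lambda x$ and $x\mapsto\lambda x+1-\lambda$ on $\mathbb R$, with $P=\mu$. Then $\lambda^m=1/2$, and $\mu(B(y,t))\le4t^m$ for $\lambda\le1/4$. Below, $o_\lambda(1)$ tends to $0$ as $\lambda\to0$, uniformly in $j\ge1$.

Reporting the level-$j$ interval gives

$$R(\lambda^{jk})\le j\log2=F(\lambda^{jk})+o_\lambda(1).$$

Now take $r=\lambda^{j-1/2}$. A ball of radius $\lambda^{j-1}/4$ meets at most one level-$j$ interval. Using (7) for the mass outside that ball,

$$\sup_yK_r\mu(y)\le\frac{2^{-j}}{\gamma r^m}+4\,\Pi\big([\lambda^{-1/2}/4,\infty)\big)=2^{-1/2}+o_\lambda(1).$$

Jensen's inequality gives $G_r(\mu)\ge\frac12\log2-o_\lambda(1)$. By Lemma 2(a), $\max\Psi-\min\Psi\ge\frac12\log2-o_\lambda(1)$, which is positive for small $\lambda$.

## References

- [Ay] A. D. Aydın, *Asymptotics of the quantization problem on metric measure spaces*, arXiv:2503.18779.
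- [CAR] M.-A. Charusaie, A. Amini, S. Rini, *Compressibility measures for affinely singular random vectors*, arXiv:2001.03884.
- [CD] G. Choquet, J. Deny, *Sur l'équation de convolution μ = μ ∗ σ*, C. R. Acad. Sci. Paris 250 (1960).
- [Cs] I. Csiszár, *On an extremum problem of information theory*, Studia Sci. Math. Hungar. 9 (1974).
- [FF] Á. Farkas, J. M. Fraser, *On the equality of Hausdorff measure and Hausdorff content*, arXiv:1411.0867.
- [KD] T. Kawabata, A. Dembo, *The rate-distortion dimension of sets and measures*, IEEE Trans. Inf. Theory 40 (1994).
- [Ki] B. Kirchheim, *Rectifiable metric spaces: local structure and regularity of the Hausdorff measure*, Proc. Amer. Math. Soc. 121 (1994).
- [Ko] T. Koch, *The Shannon lower bound is asymptotically tight*, IEEE Trans. Inf. Theory 62 (2016).
- [KPRH] G. Koliander, G. Pichler, E. Riegler, F. Hlawatsch, *Entropy and source coding for integer-dimensional singular random variables*, arXiv:1505.03337.
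- [LZ] T. Linder, R. Zamir, *On the asymptotic tightness of the Shannon lower bound*, IEEE Trans. Inf. Theory 40 (1994).
- [Ma] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
- [Pö] K. Pötzelberger, *The quantization error of self-similar distributions*, Math. Proc. Cambridge Philos. Soc. 137 (2004).
- [RKB] E. Riegler, G. Koliander, H. Bölcskei, *Lossy compression of general random variables*, arXiv:2111.12312.
- [Ta] S. Taguchi, *The rate-distortion function on self-similar distributions and asymptotic tightness of the Shannon lower bound* (in Japanese), Master's thesis, University of Electro-Communications, 2019.
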